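\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}[theorem]{Step}

\begin{document}

\title[A short proof of decay estimates for elliptic systems]{A short proof of the decay estimates and symmetry of finite energy solutions to elliptic systems in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of V\'etois' sharp pointwise estimates for finite energy solutions of elliptic systems with power nonlinearities in $\R^n$. A single energy inequality, iterated on balls and on their complements, yields the boundedness of the solution and the optimal decay of its first component. The maximum principle then yields the optimal decay of the second. We also show that positive solutions are radial, with no condition at infinity.
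\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}&-\Delta u=|v|^{p}|u|^{r-1}u&&\text{in }\R^n\\
&-\Delta v=|u|^{q}|v|^{s-1}v&&\text{in }\R^n\end{aligned}\right.
\end{equation}
in the range of parameters
\begin{equation}\label{par}
n\ge3,\quad p,q>0,\quad r,s\ge0,\quad p-s\ge q-r>-1.
\end{equation}
Its scale invariant Lebesgue exponents are
$$a:=\frac{n(pq-(r-1)(s-1))}{2(p-s+1)},\qquad b:=\frac{n(pq-(r-1)(s-1))}{2(q-r+1)},$$
and they satisfy
\begin{equation}\label{scal}
\frac pb+\frac ra=\frac1a+\frac2n,\qquad\frac qa+\frac sb=\frac1b+\frac2n\,.
\end{equation}
Throughout, we require
\begin{equation}\label{ab}
a,b>\frac n{n-2}\,,
\end{equation}
in which case \eqref{par} gives $b\ge a$. Following V\'etois~\cite{V}, we call {\it finite energy solution} a pair $(u,v)\in L^a(\R^n)\times L^b(\R^n)$ that satisfies \eqref{sys} in the sense of distributions. As in~\cite{V}, we suppose that $u\ge0$ when $r=0$ and that $v\ge0$ when $s=0$. The corresponding factor $|u|^{r-1}u$ or $|v|^{s-1}v$ is then read as $1$.

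\smallskip
The case $r=s=0$ is the Lane--Emden system. On the critical hyperbola, the decay of its ground states was found by Hulshof and van der Vorst~\cite{HV}. The symmetry of its positive finite energy solutions is due to Chen, Li, and Ou~\cite{CLO} and, for exponents below $1$, to Hang~\cite{H}. Guo, Hu, Peng, and Yuan~\cite{GHPY} recently removed the energy assumption for positive classical solutions. For the decay of positive integrable solutions, see Lei and Li~\cite{LL} and Villavert~\cite{Vil}. For sign-changing solutions of the critical scalar equation, see Jannelli and Solimini~\cite{JS} and Xiang~\cite{X}.

\smallskip
For general $r$ and $s$, the sharp estimates are the main result of~\cite{V}. Our purpose is to give a simpler proof of them, in the following form.

\begin{theorem}\label{Th1}
Under \eqref{par} and \eqref{ab}, every finite energy solution $(u,v)$ of \eqref{sys} is of class $C^2$ and satisfies, for some constant $C_0$,
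\begin{equation}\label{upper}
|u(x)|\le\frac{C_0}{1+|x|^{n-2}},\qquad|v(x)|\le\frac{C_0}{1+h(x)}\qquad\forall x\in\R^n,
\end{equation}
where
$$h(x):=\left\{\begin{aligned}&|x|^{n-2}&&\text{if }q+s>n/(n-2)\\&|x|^{n-2}\ln(2+|x|)^{-1/(1-s)}&&\text{if }q+s=n/(n-2)\\&|x|^{((n-2)q-2)/(1-s)}&&\text{if }q+s<n/(n-2).\end{aligned}\right.$$
If in addition $u,v\ge0$ and $(u,v)\not\equiv(0,0)$, then for some $C_1>0$,
\begin{equation}\label{lower}
u(x)\ge\frac{C_1}{1+|x|^{n-2}},\qquad v(x)\ge\frac{C_1}{1+h(x)}\qquad\forall x\in\R^n.
\end{equation}
\end{theorem}

The second identity in \eqref{scal} reads $nq/a+n(s-1)/b=2$. Together with \eqref{ab}, it shows that
\begin{equation}\label{expo}
(n-2)q>2\ \text{ if }s<1,\qquad q+s>\frac n{n-2}\ \text{ if }s\ge1,
\end{equation}
so the definition of $h$ makes sense.

\smallskip
Theorem~1.1 of~\cite{V} has two further hypotheses that we do not need, namely that $p,q\ge1$, and that $u\ge0$ when $r,s<1$. It is also stated with $\ln(1+|x|)$ in place of $\ln(2+|x|)$. This makes no difference for $|x|\ge1$. Our choice only keeps $h$ bounded near the origin, which would otherwise fail when $(n-2)(1-s)<1$.

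\smallskip
The symmetry results of~\cite{V} also have short proofs, and they hold without restriction.

\begin{theorem}\label{Th2}
Under \eqref{par} and \eqref{ab}, if $(u,v)$ is a positive finite energy solution of \eqref{sys}, then $u$ and $v$ are radial and strictly decreasing about a common point.
\end{theorem}

\begin{theorem}\label{Th3}
In the setting of Theorem~\ref{Th2}, let $q+s<n/(n-2)$ and put $\kappa:=((n-2)q-2)/(1-s)$. Then the limits
$$\ell_u:=\lim_{|x|\to\infty}|x|^{n-2}u(x),\qquad\ell_v:=\lim_{|x|\to\infty}|x|^{\kappa}v(x)$$
exist in $(0,\infty)$, and $\ell_u^q\ell_v^{s-1}=\kappa(n-2-\kappa)$.
\end{theorem}

Building on work of Liu and Ma~\cite{LM}, V\'etois~\cite[Theorems~1.2--1.4]{V} proved symmetry when $q+s\ge n/(n-2)$. In the remaining case he needed a bound on the size of $u^qv^{s-1}$ at infinity. He verified this bound, through the identity in Theorem~\ref{Th3}, under the assumption that the two limits exist.

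\smallskip
To our knowledge, the only earlier proof of the estimates in this generality is that of~\cite{V}. It combines a duality argument and several iterations in Lorentz spaces, a blow-up analysis based on the doubling lemma, a pointwise comparison between $u$ and $v$, and Harnack-type inequalities. None of these is used here. Apart from basic facts on the Laplacian, we rely only on the Hardy--Littlewood--Sobolev inequality and on Lebesgue's differentiation theorem.

\smallskip
In Section~\ref{Sec2}, we compare the solution with harmonic functions, in the manner of Campanato~\cite{C}. The idea of estimating the critical norm outside large balls appears in Xiang~\cite{X}, where it gives a preliminary rate that is then improved by comparison. Here we keep the exact contraction factor of harmonic functions, so that the nonlinearity contributes only a convergent infinite product. One iteration then gives both boundedness and the sharp rate for $u$.

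\smallskip
In Section~\ref{Sec3}, the three rates for $v$ come from a single recursion. The lower bound there is a continuous version of a dyadic argument in~\cite{V}. In Section~\ref{Sec4}, we use moving planes in the integral form of Chen, Li, and Ou~\cite{CLO}, arranged as in Hang~\cite{H}. We work with the ratios between the reflected and the original functions, a classical device for sublinear problems (see Krasnosel'skii~\cite{K}).

\section{Regularity and energy estimates}\label{Sec2}

From now on, \eqref{par} and \eqref{ab} are in force, $(u,v)$ is a finite energy solution, and $f,g$ are the right-hand sides in \eqref{sys}. The letters $C,c$ stand for positive constants that may depend on $(u,v)$, but not on points, radii or indices.

\smallskip
Let $\Gamma(x):=((n-2)|\Sph|)^{-1}|x|^{2-n}$. The Hardy--Littlewood--Sobolev inequality (see Stein~\cite[Chapter~V]{S}) states that
\begin{equation}\label{HLS}
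\|\Gamma*F\|_{L^\sigma(\R^n)}\le C_{n,\sigma}\|F\|_{L^{\sigma_*}(\R^n)}\quad\text{if }\ \frac n{n-2}<\sigma<\infty,\ \ \frac1{\sigma_*}=\frac1\sigma+\frac2n\,.
\end{equation}
For such $F$, we have $-\Delta(\Gamma*F)=F$ in the sense of distributions.

\smallskip
We write $A(R):=\{x\in\R^n:|x|>R\}$ and treat two configurations simultaneously:
\begin{enumerate}
\item[(i)] $\Omega=B(x,R)$, \ $\Omega'=B(x,R/2)$, \ $\theta=2^{-n}$;
\item[(ii)] $\Omega=A(R)$, \ $\Omega'=A(2R)$, \ $\theta=2^{n-(n-2)a}$.
\end{enumerate}
By \eqref{ab}, $\theta<1$ in both cases.

\begin{lemma}\label{Lem1}
If $a\le\sigma<\infty$ and $H\in L^\sigma(\Omega)$ is harmonic in $\Omega$, then
$$\int_{\Omega'}|H|^\sigma\le\theta\int_\Omega|H|^\sigma.$$
\end{lemma}

\begin{proof}
We may take $x=0$. Let $I(\rho):=\int_{\Sph}|H(\rho\omega)|^\sigma d\omega$. In case (i), $I$ is nondecreasing because $|H|^\sigma$ is subharmonic, so $I(\rho/2)\le I(\rho)$.

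In case (ii), $H$ tends to $0$ at infinity by the mean value property on unit balls. Its Kelvin transform $|y|^{2-n}H(y/|y|^2)$ is therefore $o(|y|^{2-n})$ at the origin, and extends harmonically to $B(0,1/R)$. The monotonicity of case (i), applied to this extension, says that $\rho^{(n-2)\sigma}I(\rho)$ is nonincreasing. Hence $I(2\rho)\le2^{-(n-2)a}I(\rho)$.

It remains to integrate against $\rho^{n-1}d\rho$, over $(0,R)$ in case (i) and over $(R,\infty)$ in case (ii).
\end{proof}

The next lemma contains the regularity statement of Theorem~\ref{Th1} and the upper bound for $u$.

\begin{lemma}\label{Lem2}
We have $u,v\in C^2(\R^n)$, $u=\Gamma*f$, $v=\Gamma*g$, and
\begin{equation}\label{main}
|u(x)|^a+|v(x)|^b\le C(1+|x|)^{-(n-2)a}\qquad\forall x\in\R^n.
\end{equation}
\end{lemma}

We prove it by means of the energy
$$E(\Omega):=\max\Big(\int_\Omega|u|^a,\int_\Omega|v|^b\Big).$$

\begin{step}\label{St1}
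There is a constant $K$ such that, in cases {\rm(i)} and {\rm(ii)},
\begin{equation}\label{key}
E(\Omega')\le\theta E(\Omega)\exp\big(KE(\Omega)^{2/n}\big).
\end{equation}
\end{step}

\begin{proof}[Proof of Step~\ref{St1}]
Put $E:=E(\Omega)$ and $w:=\Gamma*(f\one_\Omega)$. By \eqref{HLS}, H\"older's inequality, and \eqref{scal},
$$\|w\|_{L^a(\R^n)}\le C\|v\|_{L^b(\Omega)}^p\|u\|_{L^a(\Omega)}^r\le CE^{1/a+2/n}.$$
By Weyl's lemma, $u-w$ is harmonic in $\Omega$. Lemma~\ref{Lem1} then gives
\begin{align*}
\|u\|_{L^a(\Omega')}&\le\theta^{1/a}\|u-w\|_{L^a(\Omega)}+\|w\|_{L^a(\R^n)}\\
&\le\theta^{1/a}\|u\|_{L^a(\Omega)}+2\|w\|_{L^a(\R^n)}\le(\theta E)^{1/a}\big(1+CE^{2/n}\big).
\end{align*}
Since $b\ge a$, the same argument gives $\|v\|_{L^b(\Omega')}\le(\theta E)^{1/b}(1+CE^{2/n})$. We raise these inequalities to the powers $a$ and $b$ and use $1+t\le e^t$.
\end{proof}

\begin{proof}[End of proof of Lemma~\ref{Lem2}]
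Fix $\varepsilon>0$ such that $\exp(K\varepsilon^{2/n})\le\theta^{-1/2}$ for both values of $\theta$. Let $\Omega_0$ be of type (i) or (ii) with $E(\Omega_0)\le\varepsilon$, and set $\Omega_{k+1}:=\Omega_k'$. By induction, \eqref{key} gives $E(\Omega_k)\le\theta^{k/2}\varepsilon$. Inserting this bound in the exponential in \eqref{key}, we get
\begin{equation}\label{iter}
E(\Omega_k)\le\theta^kE(\Omega_0)\exp\Big(K\varepsilon^{2/n}\sum_{j\ge0}\theta^{j/n}\Big)\le C\theta^kE(\Omega_0).
\end{equation}

In case (i), we divide \eqref{iter} by the volume of $\Omega_k=B(x,2^{-k}R)$ and let $k\to\infty$. At every Lebesgue point $x$ of $|u|^a$ and $|v|^b$, this gives
\begin{equation}\label{point}
|u(x)|^a+|v(x)|^b\le CR^{-n}E(B(x,R))\quad\text{whenever }E(B(x,R))\le\varepsilon.
\end{equation}
By absolute continuity of the integral, one small radius $R$ is admissible for all $x$. Thus $u,v,f,g$ are bounded, and so $u,v\in C^1(\R^n)$. Then $f$ and $g$ are locally H\"older continuous, and so $u,v\in C^2(\R^n)$ (see Gilbarg and Trudinger~\cite[Chapter~4]{GT}).

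In case (ii), we choose $R_0$ with $E(A(R_0))\le\varepsilon$. Since $E(A(R))$ is nonincreasing in $R$, \eqref{iter} gives
$$E(A(R))\le CR^{n-(n-2)a}\qquad\forall R\ge R_0.$$
For $|x|\ge2R_0$, we apply \eqref{point} on the ball $B(x,|x|/2)\subset A(|x|/2)$ and obtain \eqref{main}.

Finally, $u-\Gamma*f\in L^a(\R^n)$ and $v-\Gamma*g\in L^b(\R^n)$ are harmonic in $\R^n$, so they vanish by the mean value property.
\end{proof}

\section{Decay estimates}\label{Sec3}

It remains to prove the upper bound for $v$ and the lower bounds. We set
$$\mu:=\frac{2(n-2)a}n>2,\qquad\tau:=n-(n-2)(q+s).$$
By \eqref{expo}, $\tau\ge0$ can only occur when $s<1$. For $s<1$ and $R\ge1$, we also set
$$\Phi(R):=R^{2-n}\Big(1+\int_1^R\rho^{\tau-1}d\rho\Big)^{1/(1-s)}.$$
Evaluating the integral for $\tau<0$, $\tau=0$, and $\tau>0$ shows that
\begin{equation}\label{Phi}
c\,\Phi(|x|)\le(1+h(x))^{-1}\le C\,\Phi(|x|)\qquad\text{for }|x|\ge1.
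\end{equation}

\begin{step}\label{St2}
The function $v$ satisfies \eqref{upper}.
\end{step}

\begin{proof}[Proof of Step~\ref{St2}]
Let $(m,t):=((n-2)q,s)$ if $s<1$, and $(m,t):=(\mu,1)$ if $s\ge1$. In both cases $m>2$, and \eqref{main} and \eqref{scal} give
$$|g(x)|\le C|x|^{-m}|v(x)|^t,$$
with the convention $0^0=1$. Fix $\gamma$ with $0<\gamma<\min(n-2,m-2)$. For $R\ge1$, let $S(R):=\sup_{|x|\ge R}|v(x)|$ and
$$w(x):=S(R)\Big(\frac R{|x|}\Big)^{n-2}+LR^{2-m}S(R)^t\Big(\frac R{|x|}\Big)^{\gamma}.$$
Since $-\Delta|x|^{-\gamma}=\gamma(n-2-\gamma)|x|^{-\gamma-2}$, we have
$$-\Delta w\ge L\gamma(n-2-\gamma)S(R)^t|x|^{-m}\ge|g|\qquad\text{in }A(R)$$
for a large constant $L$ independent of $R$. Moreover, $w\ge|v|$ on $\partial A(R)$, and both functions tend to $0$ at infinity. The maximum principle applied to $w\pm v$ gives $|v|\le w$ in $A(R)$, whence
$$S(2R)\le2^{2-n}S(R)+LR^{2-m}S(R)^t.$$
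In terms of $z_k:=2^{(n-2)k}S(2^k)$, this becomes
\begin{equation}\label{rec}
z_{k+1}\le z_k+C\,2^{(n-m-(n-2)t)k}z_k^t\qquad\forall k\ge0.
\end{equation}

If $s\ge1$, then \eqref{rec} reads $z_{k+1}\le(1+C2^{(2-\mu)k})z_k$. Hence $(z_k)$ is bounded, and $|v(x)|\le C|x|^{2-n}$ for $|x|\ge1$.

If $s<1$, then \eqref{rec} reads $z_{k+1}\le z_k+C2^{\tau k}z_k^s$. For $z,d\ge0$ we have
$$z+dz^s=z^s(z^{1-s}+d)\le(z^{1-s}+d)^{1/(1-s)}.$$
Therefore $z_{k+1}^{1-s}\le z_k^{1-s}+C2^{\tau k}$, and summation gives
$$z_k^{1-s}\le C\Big(1+\int_1^{2^k}\rho^{\tau-1}d\rho\Big).$$
Thus $|v(x)|\le C\Phi(|x|)$ for $|x|\ge1$, and we conclude by \eqref{Phi} and the boundedness of $v$.
\end{proof}

\begin{step}\label{St3}
If $u,v\ge0$ and $(u,v)\not\equiv(0,0)$, then \eqref{lower} holds.
\end{step}

\begin{proof}[Proof of Step~\ref{St3}]
If $f\equiv0$, then $u=\Gamma*f\equiv0$, so $g\equiv0$ and $v\equiv0$. The same happens if $g\equiv0$. Hence neither $f$ nor $g$ vanishes identically, and $u,v>0$. Let $M(R):=\int_{B(0,R)}g$. Since $\Gamma(x-y)\ge cR^{2-n}$ for $|x|,|y|\le R$, we have
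\begin{equation}\label{low}
u(x)\ge cR^{2-n}\int_{B(0,R)}f,\qquad v(x)\ge cR^{2-n}M(R)\qquad\text{for }|x|\le R.
\end{equation}
The choice $R=1+|x|$ proves \eqref{lower} for $u$, and also for $v$ when $\tau<0$. When $\tau\ge0$, we have $s<1$, and \eqref{low} gives
$$M'(R)=\int_{\partial B(0,R)}u^qv^s\ge cR^{\tau-1}M(R)^s\qquad\forall R\ge1.$$
Integrating, we find
$$M(R)^{1-s}\ge M(1)^{1-s}+c\int_1^R\rho^{\tau-1}d\rho.$$
By \eqref{low} again, $v(x)\ge c\,\Phi(|x|)$ for $|x|\ge1$. In view of \eqref{Phi} and the positivity of $v$, Theorem~\ref{Th1} is proved.
\end{proof}

\section{Symmetry results}\label{Sec4}

In this section $u,v>0$. From \eqref{main} and \eqref{scal} for $f$, and from \eqref{upper} for $g$, we have
\begin{equation}\label{fg}
f(x)\le C(1+|x|)^{2-n-\mu},\qquad g(x)\le C(1+|x|)^{\tau-n}\ \text{ if }\tau<0.
\end{equation}
For $\lambda\in\R$, let $\Sigma_\lambda:=\{x_1<\lambda\}$ and $x_\lambda:=(2\lambda-x_1,x_2,\dots,x_n)$. For any function $w$, write $w_\lambda(x):=w(x_\lambda)$. Reflecting half of the integral $u=\Gamma*f$ gives
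\begin{equation}\label{refl}
u(x)-u_\lambda(x)=\int_{\Sigma_\lambda}\big(\Gamma(x-y)-\Gamma(x_\lambda-y)\big)\big(f(y)-f_\lambda(y)\big)dy,
\end{equation}
and the same identity links $v$ and $g$. For $x,y\in\Sigma_\lambda$, the kernel is positive and at most $\Gamma(x-y)$. We study the sets
$$D_\lambda:=\{x\in\Sigma_\lambda:\,u(x)>u_\lambda(x)\text{ or }v(x)>v_\lambda(x)\}.$$

\begin{step}\label{St4}
Let $(\lambda_k)$ be a sequence of real numbers with $\one_{D_{\lambda_k}}\to0$ almost everywhere. Then $D_{\lambda_k}=\emptyset$ for large $k$.
\end{step}

\begin{proof}[Proof of Step~\ref{St4}]
We write $\lambda$ for $\lambda_k$ and set
$$\eta:=\sup_{\R^n}\frac{\Gamma*(f\one_{D_\lambda})}u\le1,\qquad\zeta:=\sup_{\R^n}\frac{\Gamma*(g\one_{D_\lambda})}v\le1.$$
For $0<\delta\le1/2$, we split the first convolution at $|y-x|=\delta(1+|x|)$. By \eqref{fg} and \eqref{lower},
$$\eta\le C\delta^2+C\delta^{2-n}\int_{D_\lambda}f.$$
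Since $f\in L^1(\R^n)$ and $\delta$ is arbitrary, $\eta\to0$ as $k\to\infty$. For the same reason, $\zeta\to0$ if $\tau<0$.

Let $P:=\inf_{\Sigma_\lambda}u_\lambda/u$ and $Q:=\inf_{\Sigma_\lambda}v_\lambda/v$. These numbers are at most $1$, because the ratios equal $1$ on $\partial\Sigma_\lambda$. They are positive by Theorem~\ref{Th1}, because $\big||x_\lambda|-|x|\big|\le2|\lambda|$. In $\Sigma_\lambda$ we have
$$f-f_\lambda\le(1-Q^pP^r)f\one_{D_\lambda},\qquad g-g_\lambda\le(1-P^qQ^s)g\one_{D_\lambda}.$$
Inserting these bounds in \eqref{refl} and dividing by $u$ and $v$, we get
\begin{equation}\label{PQ}
1-P\le\eta(1-Q^pP^r),\qquad1-Q\le\zeta(1-P^qQ^s).
\end{equation}
Both parentheses are at most $C(2-P-Q)$. If $\tau<0$, it follows that $2-P-Q\le C(\eta+\zeta)(2-P-Q)$. If $\tau\ge0$, then $s<1$, and the second inequality in \eqref{PQ} with $\zeta\le1$ gives $Q\ge P^{q/(1-s)}$. Hence $1-Q\le C(1-P)$, and so $2-P-Q\le C\eta(2-P-Q)$. In either case $P=Q=1$ for large $k$.
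\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th2}]
By Step~\ref{St4}, $D_\lambda$ is empty when $-\lambda$ is large. On the other hand, $0\in D_\lambda$ when $\lambda$ is large. Thus
$$\lambda_0:=\sup\{\lambda:\,D_{\lambda'}=\emptyset\text{ for all }\lambda'\le\lambda\}$$
is finite, and $D_{\lambda_0}=\emptyset$ by continuity. For $\lambda\le\lambda_0$, we have $f\le f_\lambda$ and $g\le g_\lambda$ in $\Sigma_\lambda$. Since $p,q>0$, \eqref{refl} leaves two possibilities: either $u\equiv u_\lambda$ and $v\equiv v_\lambda$, or $u<u_\lambda$ and $v<v_\lambda$ throughout $\Sigma_\lambda$.

If the second one held at $\lambda_0$, then $\one_{D_\lambda}$ would tend to $0$ almost everywhere as $\lambda\to\lambda_0$, and Step~\ref{St4} would contradict the definition of $\lambda_0$. So $u$ and $v$ are symmetric about $\{x_1=\lambda_0\}$. For $\lambda<\lambda_0$ the first possibility is excluded, as it would make $u$ periodic in $x_1$. Hence $u$ and $v$ are strictly increasing in $x_1$ on $\Sigma_{\lambda_0}$.

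In particular, the plane of symmetry passes through any maximum point $x_0$ of $u$. As the direction $x_1$ is arbitrary, $u$ and $v$ are radial and strictly decreasing about $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
By \eqref{fg}, the ball $B(x,|x|/2)$ contributes $o(|x|^{2-n})$ to $(\Gamma*f)(x)$ as $|x|\to\infty$. Dominated convergence on its complement gives
$$|x|^{n-2}u(x)\longrightarrow\ell_u=\frac1{(n-2)|\Sph|}\int_{\R^n}f>0.$$
Next, $0<\kappa<n-2$ and $\kappa+2=(n-2)q+s\kappa$. The function
$$W(y):=|y|^{\kappa+2}g(y)=\big(|y|^{n-2}u(y)\big)^q\big(|y|^\kappa v(y)\big)^s$$
is bounded, and for $\rho>0$ and $\omega\in\Sph$,
$$\rho^\kappa v(\rho\omega)=\int_{\R^n}\Gamma(\omega-y)|y|^{-\kappa-2}W(\rho y)\,dy.$$
Let $N:=\kappa(n-2-\kappa)$. Since $-\Delta|y|^{-\kappa}=N|y|^{-\kappa-2}$ in the sense of distributions, the weight $\Gamma(\omega-y)|y|^{-\kappa-2}$ has integral $1/N$. Its integral over $B(0,\delta)$ tends to $0$ with $\delta$, uniformly in $\omega$.

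Let $\underline\ell$ and $\overline\ell$ be the lower and upper limits of $|x|^\kappa v(x)$ at infinity. They lie in $(0,\infty)$ by Theorem~\ref{Th1}. Letting $\rho\to\infty$, we obtain
$$N\overline\ell\le\ell_u^q\,\overline\ell^{\,s},\qquad N\underline\ell\ge\ell_u^q\,\underline\ell^{\,s}.$$
Therefore $\overline\ell^{\,1-s}\le\ell_u^q/N\le\underline\ell^{\,1-s}$. Since $s<1$, the limit $\ell_v$ exists and $\ell_u^q\ell_v^{s-1}=N$.
\end{proof}

\end{document}
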